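\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\dist}{dist}

\title{Recursive Importance Sampling for Every Square Integrable Payoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the variance-minimizing change of measure in a log-concave parametric family can be computed by a Robbins--Monro procedure without projection, as soon as the variance is finite for \emph{one} value of the parameter. The procedure clips the stochastic gradient at a deterministic level and needs no prior information on the payoff. This removes the growth and moment assumptions of Lemaire and Pag\`es for the mean translation, the Esscher transform and the Girsanov transform. For diffusions with a non-degenerate driver, we obtain almost sure convergence in norm on the whole $L^2$ space of drift parameters.

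We then build an adaptive mixture estimator which, for every square integrable payoff, satisfies a central limit theorem with at most the optimal variance of the family. Some mixing is necessary: a procedure whose samples asymptotically follow the optimal distribution alone loses the rate $\sqrt n$ for some square integrable payoff.
\end{abstract}

\noindent{\em 2020 Mathematics Subject Classification: 65C05, 62L20, 60H35.}

\section{Introduction}

Let $X$ be a random variable with distribution $\mu$ on a space $E$, which may be $\R^d$ or a space of paths. We wish to compute
\[
m=\E[F(X)]
\]
by simulation, where $F:E\to\R$ is measurable and $\mu(F\ne0)>0$. Importance sampling replaces $\mu$ by a member of a family $(L_\theta\mu)_{\theta\in\Theta}$, where $L_\theta>0$ is a probability density with respect to $\mu$ and $L_0=1$. If $Y$ has distribution $L_\theta\mu$, then $F(Y)/L_\theta(Y)$ has mean $m$ and variance $V(\theta)-m^2$, where
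\[
V(\theta)=\E[v(\theta,X)]\le+\infty,\qquad v(\theta,x)=\frac{F^2(x)}{L_\theta(x)}.
\]
The problem is to reach $V_*=\inf V$. For the usual families,
\begin{equation}\tag{$\mathcal H_1$}\label{H1}
\theta\mapsto\log L_\theta(x)\ \text{ is concave for every }x,
\end{equation}
so that $v(\cdot,x)$ and $V$ are convex. This suggests the Robbins--Monro recursion $\theta_n=\theta_{n-1}-\gamma_n\nabla_\theta v(\theta_{n-1},X_n)$. Its classical analysis requires $\|\nabla_\theta v(\theta,X)\|_2\le C(1+|\theta|)$, which already fails for Gaussian shifts, and the recursion may explode.

Arouna~\cite{ARO} restored stability by repeated truncations on growing compact sets. In the Gaussian case, Lapeyre and Lelong~\cite{LL} prove the convergence of that method, and a central limit theorem for the resulting estimator, when $F\in L^{4+\eps}$. Lemaire and Pag\`es~\cite{LP} dispensed with truncations by a further change of measure and a rescaling. Their rescaling is built from an explicit bound on the growth of $F$. They also need fourth moments and restrictions on the density or the cumulant function, and for diffusions they minimize over a fixed finite-dimensional subspace. Ryu and Boyd~\cite{RB} treat exponential families by projecting on a compact set where fourth moments are finite. Jourdain and Lelong~\cite{JL} give up recursivity and minimize an empirical version of $V$, which is consistent in the Gaussian case when $V$ is finite everywhere.

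General results of stochastic optimization allow an arbitrary growth in $\theta$, by scaling~\cite{AND}, proximal steps~\cite{AD,MAD} or clipping with mini-batches~\cite{MJ}. They assume square integrable gradients, which here is again a fourth moment condition on $F$. He~\cite{HE} analyses clipping for noise with infinite mean, for a differentiable objective and under a condition on the asymmetry of the tails. A Robbins--Monro scheme with truncations in a Hilbert space is studied in~\cite{SW} for a relative entropy criterion. None of these results applies under the sole assumption $F\in L^2$. In that case $V$ may be infinite at every point but one, and the stochastic gradient may be integrable nowhere.

\medskip
In this paper we show that this assumption is enough. Set $[y]_M=y\min(1,M/|y|)$. Our basic procedure is
\begin{equation}\label{algo}
\theta_n=\theta_{n-1}-\gamma_n\big[\nabla_\theta v(\theta_{n-1},X_n)\big]_{M_n},
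\end{equation}
where the $X_n$ are i.i.d.\ with distribution $\mu$, and the positive deterministic sequences $(\gamma_n)$, $(M_n)$ satisfy
\begin{equation}\label{step}
M_n\to+\infty,\qquad\sum_n\gamma_n=+\infty,\qquad\sum_n\gamma_n^2M_n^2<+\infty .
\end{equation}
Such thresholds exist for every step sequence with $\sum\gamma_n=+\infty$ and $\sum\gamma_n^2<+\infty$. Clipping is a classical device. What is new is that, for a nonnegative convex integrand, its bias can be controlled uniformly in $\theta$ without any moment of the gradient (Lemma~\ref{clip}). We obtain the following results.

\begin{itemize}
\item[--] In finite dimension, \eqref{algo} converges a.s.\ to $\Argmin V$ whenever $V\not\equiv+\infty$ and this set is nonempty and bounded (Theorem~\ref{finite}). This covers the three transforms of~\cite{LP}, with no further condition on $F$.
\item[--] For diffusions with a non-degenerate driver, a variant using two coupled paths converges a.s.\ in norm to the minimizer over the \emph{whole} space $L^2([0,T],\R^p)$, again whenever $V\not\equiv+\infty$ (Theorem~\ref{hilbert}). For an arbitrary bounded driver and $F\in L^{2+\eta}$, a second variant gives $V(\theta_n)\to V_*$ a.s., even if there is no minimizer (Theorem~\ref{degenerate}).
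\item[--] For every $F\in L^2$, an adaptive mixture yields an estimator of $m$ with asymptotic variance at most $V_*-m^2$ (Theorem~\ref{mixture}). This cannot be achieved by sampling asymptotically from the optimal distribution alone (Theorem~\ref{impossible}).
\end{itemize}

Section~\ref{sec:finite} deals with finite-dimensional parameters and Section~\ref{sec:diff} with diffusions. Section~\ref{sec:mc} concerns the estimator of $m$. Section~\ref{sec:rem} records what is left open, and the Appendix proves the convergence criterion used throughout.

\medskip
\noindent{\sc Notations:} $\bullet$ $\mu(f)=\int f\,d\mu$, $\|\cdot\|_r$ is the norm of $L^r=L^r(\mu)$, and $v(\theta)$ stands for $v(\theta,\cdot)$.

\noindent$\bullet$ $\Pi_A$ is the projection on a closed convex set $A$, and $C$ is a constant whose value may change.

\noindent$\bullet$ A sequence $(\theta^k)$ is \emph{minimizing} if $V(\theta^k)\to V_*$. Initial values of algorithms are deterministic.

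\section{The finite-dimensional setting}\label{sec:finite}

In this section $\Theta=\R^q$, \eqref{H1} holds and $V\not\equiv+\infty$. If $v(\cdot,x)$ is not differentiable, $\nabla_\theta v$ denotes a measurable selection of its subdifferential.

\subsection{The target and a convergence criterion}

By \eqref{H1}, $v(\frac{\theta+\theta'}2)\le\sqrt{v(\theta)v(\theta')}$. Integrating, we get
\begin{equation}\label{mid}
\big\|\sqrt{v(\theta)}-\sqrt{v(\theta')}\big\|_2^2\le V(\theta)+V(\theta')-2V_*.
\end{equation}
Hence there is $v_*\in L^1$ such that $v(\theta^k)\to v_*$ in $L^1$ for every minimizing sequence. In particular, all minimizers have the same density $L_\theta$ a.e.\ on $\{F\ne0\}$. These facts remain valid in Section~\ref{sec:diff}.

\begin{Pro}\label{target}
The set $A=\Argmin V$ is nonempty and bounded if and only if
\begin{equation}\tag{$\mathcal H_2$}\label{H2}
\forall\,e\ne0,\qquad\mu\Big(F\ne0,\ \lim_{t\to+\infty}L_{te}=0\Big)>0 .
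\end{equation}
In that case $A$ is compact and convex. Moreover, if $\inf_k\dist(\theta^k,A)>0$ and the measurable functions $R_k\ge0$ tend pointwise to $+\infty$, then
\begin{equation}\label{gap}
\liminf_k\mu\big(v(\theta^k)\wedge R_k\big)>V_* .
\end{equation}
\end{Pro}

\begin{proof}
Let $f$ be a finite convex function and $e$ a unit vector. Suppose that $f$ is bounded above along some sequence with $|\theta^k|\to\infty$ and $\theta^k/|\theta^k|\to e$. Writing $\theta+te$ as the limit of $(1-s_k)\theta+s_k\theta^k$ with $s_k=t/|\theta^k|$, we get $f(\theta+te)\le f(\theta)$ for all $\theta$ and all $t\ge0$. So either $f$ is nonincreasing in the direction $e$, or $f(\theta^k)\to+\infty$ along every such sequence. For $f=v(\cdot,x)$, the second case occurs exactly when $F(x)\ne0$ and $L_{te}(x)\to0$.

If \eqref{H2} fails for $e$, then $V$ is nonincreasing in the direction $e$, so $A$ is empty or unbounded. Assume now \eqref{H2}. By Fatou's lemma, $\mu(v(\theta^k)\wedge R_k)\to+\infty$ if $|\theta^k|\to\infty$ with a limiting direction, and $\liminf\mu(v(\theta^k)\wedge R_k)\ge V(\theta)$ if $\theta^k\to\theta$. Taking $R_k=k$ shows that $V$ is coercive and lower semicontinuous, so $A$ is nonempty, compact and convex. Extracting subsequences gives \eqref{gap}.
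\end{proof}

Our procedures are biased, so we use a version of the Robbins--Monro theorem in which the mean reversion is only required asymptotically. It is proved in the Appendix.

\begin{Thm}\label{RM}
Let $A\subset\mathcal C$ be nonempty closed convex subsets of a separable Hilbert space, and assume \eqref{step}. Let $(H_n)$ be adapted to a filtration $(\F_n)$, with $|H_n|\le M_n$. Set
\[
y_n=\Pi_{\mathcal C}(y_{n-1}-\gamma_nH_n),\qquad\Delta_n=\big\langle\E[H_n\mid\F_{n-1}],\,y_{n-1}-\Pi_Ay_{n-1}\big\rangle .
\]
Suppose that, a.s., $\liminf_k\Delta_{n_k}>0$ for every subsequence such that $\inf_k\dist(y_{n_k-1},A)>0$. Then $\dist(y_n,A)\to0$ a.s.
\end{Thm}

For the parameter $\theta$, the set $\mathcal C$ will always be the whole space.

\subsection{The clipping inequality}

The test point $z+rg/|g|$ in the next proof is borrowed from the analysis of normalized subgradient methods, see~\cite{SHO}.

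\begin{Lem}\label{clip}
Let $f\ge0$ be a finite convex function on a Euclidean space and $g\in\partial f(\theta)$. Let $r,M>0$, let $z$ be any point, and suppose that $f(y)\le\bar f$ for $|y-z|\le r$. Then
\[
\ps{[g]_M,\theta-z}\ \ge\ f(\theta)\wedge(rM-\bar f)_+-f(z).
\]
\end{Lem}

\begin{proof}
If $|g|\le M$, the left-hand side is at least $f(\theta)-f(z)$. Otherwise $[g]_M=tg$ with $t=M/|g|<1$. The subgradient inequality at the points $z$ and $z+rg/|g|$ gives
\[
t\ps{g,\theta-z}\ge t\big(f(\theta)-f(z)\big)\ge-f(z),\qquad t\ps{g,\theta-z}\ge t\big(f(\theta)-\bar f+r|g|\big)\ge rM-\bar f .
\]
Finally, $\max(-f(z),rM-\bar f)\ge(rM-\bar f)_+-f(z)$.
\end{proof}

The truncation level $(rM-\bar f)_+$ does not depend on $\theta$, and $\bar f$ only has to be finite.

\subsection{Convergence of the procedure}

\begin{Thm}\label{finite}
Assume \eqref{H1}, \eqref{H2}, \eqref{step} and $V\not\equiv+\infty$. Let $(\theta_n)$ be defined by \eqref{algo} and let $A=\Argmin V$.
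\begin{itemize}
\item[$(a)$] $\dist(\theta_n,A)\to0$ a.s.
\item[$(b)$] If moreover $v(\theta)\in L^2$ for every $\theta$ and $\sum_n\gamma_n/M_n<+\infty$, then $\theta_n$ converges a.s.\ to an $A$-valued random variable, even when $A$ is not a singleton.
\end{itemize}
\end{Thm}

\begin{proof}
$(a)$ Let $K=\{\dist(\cdot,A)\le1\}$ and $\bar v(x)=\sup_Kv(\cdot,x)$, which is finite since $K$ is compact. Set $R_n=(M_n-\bar v)_+$ and $h_n(\theta)=\mu([\nabla_\theta v(\theta)]_{M_n})$. Lemma~\ref{clip} with $r=1$ gives, for all $\theta\in\R^q$ and $z\in A$,
\begin{equation}\label{revert}
\ps{h_n(\theta),\theta-z}\ge\mu\big(v(\theta)\wedge R_n\big)-V_* .
\end{equation}
Take $z=\Pi_A\theta$. By \eqref{gap}, the assumption of Theorem~\ref{RM} holds.

$(b)$ As $K$ lies in a simplex, convexity gives $\bar v\in L^2$. For $\theta\in K$ we have $v(\theta)\wedge R_n\ge v(\theta)-2\bar v^2/M_n$, as one sees by distinguishing $2\bar v\le M_n$ from $2\bar v>M_n$. So \eqref{revert} and $(a)$ give $\ps{h_n(\theta_{n-1}),\theta_{n-1}-z}\ge-C/M_n$ for large $n$. Let $D_n=(1+|\theta_n-z|^2)^{1/2}$. Inequality \eqref{lyap} of the Appendix, written for the set $\{z\}$, shows that $D_n-D_{n-1}$ is eventually bounded above by the general term of a convergent series. Thus $|\theta_n-z|$ converges a.s. This holds simultaneously for all $z$ in a countable dense subset of $A$. Since the limit points of the bounded sequence $(\theta_n)$ lie in $A$, there is only one.
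\end{proof}

\subsubsection*{Examples}
\begin{itemize}
\item \emph{Gaussian shifts.} For $\mu=\mathcal N(0,I_d)$, the procedure reads
\[
\theta_n=\theta_{n-1}-\gamma_n\Big[F^2(X_n)\,e^{|\theta_{n-1}|^2/2-\ps{\theta_{n-1},X_n}}(\theta_{n-1}-X_n)\Big]_{M_n},
\]
and it converges for every $F\in L^2$. For instance, let $d=1$ and $F^2(x)=e^{x^2/2}/(1+x^2)$. Then $V(\theta)=+\infty$ for $\theta\ne0$ and $\nabla_\theta v(\theta)$ is integrable for no $\theta$, yet $\theta_n\to0$ a.s.

\item \emph{Translation of the mean.} Let $\mu$ have any positive log-concave density $p$, and $L_\theta(x)=p(x-\theta)/p(x)$. Then \eqref{H2} holds because $p$ vanishes at infinity. The minimizer is unique if $p$ is strictly log-concave. In~\cite{LP} it is assumed, among other things, that $\log p+\delta|\cdot|^a$ is convex for some $a\in[1,2]$, and it is shown (proof of Lemma~2 there) that this implies
\begin{equation}\label{LPineq}
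p^2(x)\le e^{2\delta|\theta|^a}p(x-\theta)p(x+\theta).
\end{equation}
Applying \eqref{LPineq} repeatedly gives $\mu(v(\theta)^2)\le C_\theta\,\E[F^4(X-2\theta)]$, which is finite under their growth condition. So their setting also falls under $(b)$, e.g.\ with $\gamma_n=1/n$ and $M_n=n^{1/4}$.

\item \emph{Esscher transform.} Let $\mu$ have a Lebesgue density and an everywhere finite cumulant function $\chi$, and let $L_\theta(x)=e^{\ps{\theta,x}-\chi(\theta)}$. We have $L_{te}(x)\to0$ whenever $\P(\ps{e,X}>\ps{e,x})>0$, hence for $\mu$-a.e.\ $x$. So \eqref{H2} holds with no further condition on $\chi$. The minimizer is unique, since $\{L_\theta=L_{\theta'}\}$ is negligible for $\theta\ne\theta'$.
\end{itemize}

\section{Variance reduction for diffusions}\label{sec:diff}

\subsection{Framework and preliminaries}

Let $X$ be the strong solution on $[0,T]$ of a possibly path-dependent equation
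\[
dX_t=b(t,X^t)\,dt+\sigma(t,X^t)\,dW_t,
\]
where $W$ is a $q$-dimensional Brownian motion and $X^t$ is the path stopped at $t$. A functional of $X$ is a Borel function of $W$, which we denote by $F$, and $\mu$ is now the Wiener measure. Let $\|\cdot\|$ be the norm of $L^2([0,T],\R^q)$.

The parameter space $\Theta$ is a separable Hilbert space. Each $\theta$ defines a predictable drift $u^\theta$, and we assume that, for every path,
\begin{equation}\tag{$\mathcal H_3$}\label{H3}
\theta\mapsto u^\theta\ \text{ is linear and }\ \|u^\theta\|\le\kappa|\theta|,
\end{equation}
where $\kappa$ is a constant. The setting of~\cite{LP} is $\Theta=L^2([0,T],\R^p)$ and $u^\theta_t=\varphi(t,X^t)\theta_t$, for a bounded Borel matrix-valued \emph{driver} $\varphi$. The Girsanov density is $L_\theta=e^{-\ell(\theta)}$, where
\[
\ell(\theta)=\tfrac12\|u^\theta\|^2-I(\theta),\qquad I(\theta)=\int_0^T\ps{u^\theta_t,dW_t}.
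\]
Setting $\Lambda_\theta(\psi)=\int_0^T\ps{u^\theta_t,u^\psi_t}\,dt-I(\psi)$, we have
\begin{equation}\label{expand}
\ell(\theta+\psi)=\ell(\theta)+\Lambda_\theta(\psi)+\tfrac12\|u^\psi\|^2 .
\end{equation}
The martingale property of stochastic exponentials and the Burkholder--Davis--Gundy inequality give
\begin{equation}\label{moments}
\mu(e^{r\ell(\theta)})\le e^{r(r+1)\kappa^2|\theta|^2/2}\quad(|r|\ge1),\qquad\|\Lambda_\theta(\psi)\|_r\le C_r(1+|\theta|)|\psi|\quad(r\ge1).
\end{equation}

On a fixed finite-dimensional subspace, $\ell$ is a convex quadratic function of $\theta$. Directions $e$ such that $u^e=0$ a.e.\ on $\{F\ne0\}$ do not affect $v$ and can be factored out, after which \eqref{H2} holds. Theorem~\ref{finite} thus solves the problem considered in~\cite{LP} for every $F\in L^2$.

We now minimize over the whole of an infinite-dimensional $\Theta$. Let $(e_i)$ be an orthonormal basis and $(N_n)$ a nondecreasing sequence of positive integers tending to infinity. Let $\Theta_n=\mathrm{span}(e_1,\dots,e_{N_n})$, let $\Pi_n$ be the projection on $\Theta_n$, and let $\nabla_n$ be the gradient along $\Theta_n$. Since $\nabla_n\ell(\theta)=\sum_{i\le N_n}\Lambda_\theta(e_i)e_i$,
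\begin{equation}\label{gradell}
\big\||\nabla_n\ell(\theta)|\big\|_r\le C_r(1+|\theta|)\sqrt{N_n}\qquad(r\ge1).
\end{equation}
Under \eqref{H3}, we call the problem \emph{non-degenerate} if, for some $c>0$,
\begin{equation}\tag{$\mathcal H_4$}\label{H4}
\forall\,\psi\in\Theta,\qquad\mu\big(\1_{\{F\ne0\}}\|u^\psi\|^2\big)\ge c|\psi|^2 .
\end{equation}
This is the condition used in~\cite{LP} to make $V$ coercive. It always holds when $u^\theta=\theta$.

\subsection{A procedure on the whole space}

When $F$ is only square integrable, $V$ need not be continuous, and $V(\theta)<+\infty$ gives no control on $V(\Pi_n\theta)$. We remove this obstruction by replacing $v$ with its geometric mean over two paths that share their coarse features. Such pairs are familiar from the estimation of Sobol' indices~\cite{SOB}.

An increasing sequence $(\G_n)$ of $\sigma$-fields on the Wiener space is \emph{admissible} if it generates the Borel $\sigma$-field up to null sets and
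\[
s_n:=\sup\big\{\|\mu(L_\psi\mid\G_n)\|_\infty:\ \psi\perp\Theta_n,\ |\psi|\le1\big\}\longrightarrow1 .
\]
This notion does not involve $F$. If $u^\theta=\theta$, then $\G_n=\sigma(I(e_i),\,i\le N_n)$ is admissible with $s_n=1$, by independence. In general we have the following.

\begin{Lem}\label{admissible}
Let $(\mathcal P_j)$ be increasing finite partitions generating the Borel $\sigma$-field. Then $\G_n=\sigma(\mathcal P_{j(n)})$ is admissible provided $j(n)$ increases to infinity slowly enough.
\end{Lem}

\begin{proof}
Let $\psi_n\perp\Theta_n$ with $|\psi_n|\le1$. Then $\psi_n\to0$ weakly, so $a_n=\int_0^\cdot u_t^{\psi_n}dt$ tends to $0$ uniformly on $[0,T]$ for every path. If $f$ is bounded and Lipschitz, Girsanov's theorem gives
\[
|\mu(L_{\psi_n}f)-\mu(f)|\le\|L_{\psi_n}\|_2\,\|f(W)-f(W-a_n)\|_2\longrightarrow0 .
\]
As $(L_{\psi_n})$ is bounded in $L^2$ by \eqref{moments}, the convergence extends to every $f\in L^2$, in particular to the indicators of the cells of $\mathcal P_j$. The sequence $(\psi_n)$ being arbitrary, the supremum defining $s_n$ tends to $1$ for each fixed partition. A diagonal choice of $j(n)$ concludes.
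\end{proof}

The cells can be taken to be boxes in finitely many independent Gaussian coordinates of $W$, so that conditional simulation is elementary.

Let $(W_n,W_n')_{n\ge1}$ be independent pairs of Brownian motions, where $W_n$ and $W'_n$ are conditionally independent copies given $\G_n$. This means that
\[
\E[f(W_n)f'(W_n')]=\mu\big(\mu(f\mid\G_n)\,\mu(f'\mid\G_n)\big)\qquad(f,f'\in L^2).
\]
By martingale convergence, $f(W_n)-f(W'_n)\to0$ in quadratic mean if $f\in L^2$, and hence in probability for every real Borel function $f$. We set
\begin{equation}\label{algo2}
v_n(\theta)=\sqrt{v(\theta,W_n)\,v(\theta,W_n')},\qquad\theta_n=\theta_{n-1}-\gamma_n\big[\nabla_nv_n(\theta_{n-1})\big]_{M_n},\qquad\theta_0\in\Theta_1 .
\end{equation}
The function $v_n$ is convex on $\Theta_n$, and $\E\,v_n(\theta)\le V(\theta)$ by the Cauchy--Schwarz inequality. Only paths of the original equation have to be simulated.

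\begin{Lem}\label{gamma}
Assume \eqref{H3} and \eqref{H4}, and let $(\G_n)$ be admissible.
\begin{itemize}
\item[$(a)$] For every $\theta$, $\limsup_n\E\,v_n(\Pi_n\theta)\le V(\theta)$.
\item[$(b)$] Let $n_k\to\infty$ and $\theta^k\in\Theta$, and let the random variables $R_k\ge0$ tend to $+\infty$ in probability. Set $\mathcal J_k=\E[v_{n_k}(\theta^k)\wedge R_k]$. If $|\theta^k|\to\infty$, then $\mathcal J_k\to+\infty$. If $\theta^k\to\theta$ weakly and $|\theta^k-\theta|\to s$, then $\liminf_k\mathcal J_k\ge V(\theta)+c_\theta s^2$, with $c_\theta>0$.
\end{itemize}
\end{Lem}

\begin{proof}
$(a)$ Let $\psi=\theta-\Pi_n\theta$, which tends to $0$. We have $\ell(\theta)=\ell(\Pi_n\theta)+\ell(\psi)+\int_0^T\ps{u_t^{\Pi_n\theta},u_t^\psi}dt$, so $v(\Pi_n\theta)\le e^{\kappa^2|\theta||\psi|}v(\theta)L_\psi$. Once $|\psi|\le1$, the conditional Cauchy--Schwarz inequality yields
\[
\E\,v_n(\Pi_n\theta)=\mu\Big(\mu\big(\sqrt{v(\Pi_n\theta)}\bigm|\G_n\big)^2\Big)\le e^{\kappa^2|\theta||\psi|}\mu\big(\mu(v(\theta)\mid\G_n)\,\mu(L_\psi\mid\G_n)\big)\le e^{\kappa^2|\theta||\psi|}s_nV(\theta).
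\]

$(b)$ We write $(W,W')$ for $(W_{n_k},W'_{n_k})$. Suppose first that $|\theta^k|\to\infty$. By \eqref{H3} and \eqref{H4},
\[
\mu\big(F\ne0,\ \|u^{\theta^k}\|^2\ge c|\theta^k|^2/2\big)\ge c/(2\kappa^2).
\]
Moreover $F(W')-F(W)\to0$ in probability, and $\|I(\theta^k)\|_2\le\kappa|\theta^k|$. So there is $\delta>0$ such that, for large $k$, with probability at least $c/(4\kappa^2)$,
\[
v_{n_k}(\theta^k)\ge\delta\exp\big(c|\theta^k|^2/8-|\theta^k|^{3/2}\big).
\]
Hence $\mathcal J_k\to+\infty$.

Suppose now that $\psi_k=\theta^k-\theta\to0$ weakly and $|\psi_k|\to s$. By \eqref{expand}, $v_{n_k}(\theta^k)=v_{n_k}(\theta)e^{\Xi_k+\Gamma_k}$, where
\[
\Xi_k=\tfrac12\big(\Lambda_\theta(\psi_k)(W)+\Lambda_\theta(\psi_k)(W')\big),\qquad\Gamma_k=\tfrac14\big(\|u^{\psi_k}\|^2(W)+\|u^{\psi_k}\|^2(W')\big).
\]
Both are bounded in quadratic mean. Fix $j\ge1$ and $\eps\in(0,1)$, and let $f=v(\theta)\wedge j$. The sequence $v_{n_k}(\theta^k)$ is tight, and $v(\theta,W')-v(\theta,W)\to0$ in probability. So the event
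\[
\{v_{n_k}(\theta^k)\le R_k\}\cap\{v_{n_k}(\theta)\ge(1-\eps)f(W)\}
\]
has probability tending to $1$. Using $e^y\ge1+y$ on this event, we get
\[
\mathcal J_k\ge(1-\eps)\,\E\big[f(W)(1+\Xi_k+\Gamma_k)\big]-o(1).
\]
The map $\Lambda_\theta:\Theta\to L^2$ is linear and bounded, so $\Lambda_\theta(\psi_k)\to0$ weakly in $L^2$. Since $\mu(f\mid\G_{n_k})\to f$ strongly,
\[
\E[f(W)\Xi_k]=\tfrac12\,\mu\big((f+\mu(f\mid\G_{n_k}))\,\Lambda_\theta(\psi_k)\big)\longrightarrow0 .
\]
Choose $\delta\in(0,1)$ with $\kappa^2\mu(F\ne0,\,v(\theta)<\delta)\le c/2$. Then \eqref{H4} gives
\[
\E[f(W)\Gamma_k]\ge\tfrac\delta4\,\mu\big(\1_{\{v(\theta)\ge\delta\}}\|u^{\psi_k}\|^2\big)\ge\tfrac{\delta c}8|\psi_k|^2 .
\]
Letting $k\to\infty$, then $\eps\to0$ and $j\to\infty$, proves the claim with $c_\theta=\delta c/8$.
\end{proof}

\begin{Thm}\label{hilbert}
Assume \eqref{H3}, \eqref{H4} and $V\not\equiv+\infty$. Then $V$ has a unique minimizer $\theta^*$ on $\Theta$, and every minimizing sequence converges to it. If \eqref{step} holds, $N_n=o(M_n^2)$ and $(\G_n)$ is admissible, then the procedure \eqref{algo2} satisfies
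\[
|\theta_n-\theta^*|\longrightarrow0\qquad\text{a.s.}
\]
\end{Thm}

\begin{proof}
Apply Lemma~\ref{gamma}$(b)$ to a minimizing sequence, with $n_k=R_k=k$. Since $\mathcal J_k\le V(\theta^k)$, the sequence is bounded, and each weakly convergent subsequence converges in norm to a minimizer. If $\theta$ and $\theta'$ are minimizers, then $v(\theta)=v(\theta')$ by \eqref{mid}, and \eqref{expand} gives $v(\frac{\theta+\theta'}2)=v(\theta)\exp(-\|u^{\theta-\theta'}\|^2/8)$. So $u^{\theta-\theta'}=0$ a.e.\ on $\{F\ne0\}$, and $\theta=\theta'$ by \eqref{H4}.

Let $z_n=\Pi_n\theta^*$ and $r_n=N_n^{-1/2}$. By \eqref{expand}, on the ball of $\Theta_n$ with center $z_n$ and radius $r_n$, the function $v_n$ is bounded by
\[
\bar v_n=v_n(z_n)\exp\Big(\tfrac{r_n}2\big(|\nabla_n\ell(z_n)|(W_n)+|\nabla_n\ell(z_n)|(W_n')\big)+\tfrac{\kappa^2}2\Big).
\]
The sequence $(\bar v_n)$ is tight, by Lemma~\ref{gamma}$(a)$ and \eqref{gradell}. As $r_nM_n\to\infty$, the variables $R_n=(r_nM_n-\bar v_n)_+$ tend to $+\infty$ in probability. For $\theta\in\Theta_n$, the vector $h_n(\theta)=\E\big([\nabla_nv_n(\theta)]_{M_n}\big)$ lies in $\Theta_n$. Lemma~\ref{clip} therefore gives
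\[
\ps{h_n(\theta),\theta-\theta^*}=\ps{h_n(\theta),\theta-z_n}\ge\E[v_n(\theta)\wedge R_n]-\E\,v_n(z_n).
\]
By Lemma~\ref{gamma}$(a)$, $\limsup_n\E\,v_n(z_n)\le V_*$. Now let $n_k\to\infty$ and $\theta^k\in\Theta_{n_k}$ with $\inf_k|\theta^k-\theta^*|>0$. Every subsequence has a further subsequence which tends to infinity, or converges weakly to some $\theta\ne\theta^*$, or converges weakly to $\theta^*$ with $s>0$. In each case, Lemma~\ref{gamma}$(b)$ gives $\liminf\E[v_{n_k}(\theta^k)\wedge R_{n_k}]>V_*$. Thus Theorem~\ref{RM} applies with $A=\{\theta^*\}$.
\end{proof}

\subsection{Degenerate drivers}

Without \eqref{H4}, the infimum of $V$ need not be attained. It can still be reached by adding a vanishing Tikhonov term. We assume here that $F\in L^{2+\eta}$, the condition under which $V$ is shown in~\cite{LP} to be finite. The exponent $\eta$ need not be known, and one path per step suffices.

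\begin{Thm}\label{degenerate}
Assume \eqref{H3} and $F\in L^{2+\eta}$ for some $\eta>0$. Let $\gamma_n=n^{-a}$ and $M_n=n^b$, with $b>0$ and $\frac12+b<a\le1$. Let $N_n\le M_n$ and $\lambda_n=(\log(n+2))^{-1/2}$. Given independent Brownian motions $W_n$ and $\theta_0\in\Theta_1$, set
\[
\theta_n=(1-\gamma_n\lambda_n)\theta_{n-1}-\gamma_nH_n,\qquad H_n=\big[\nabla_nv(\theta_{n-1},W_n)\big]_{M_n}.
\]
Then $V(\theta_n)\to\inf_\Theta V$ a.s.
\end{Thm}

\begin{proof}
Let $h_n(\theta)=\mu([\nabla_nv(\theta)]_{M_n})$ and $\zeta_n=H_n-h_n(\theta_{n-1})$. The $\zeta_n$ are martingale increments bounded by $2M_n$.

{\sc Step 1} (estimates). By H\"older's inequality and \eqref{moments}, $\|v(\theta)\|_s\le Ce^{C|\theta|^2}$ for some $s>1$. So $V$ is convex and locally bounded, hence continuous. It is twice continuously differentiable on each $\Theta_n$. Its first two derivatives in a unit direction $\psi$ are $\mu(v(\theta)\Lambda_\theta(\psi))$ and $\mu(v(\theta)(\Lambda_\theta(\psi)^2+\|u^\psi\|^2))$, and both are bounded by $Ce^{C|\theta|^2}$, uniformly in $n$. By \eqref{gradell} and Markov's inequality,
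\[
\mu(|\nabla_nv(\theta)|>M_n)\le Ce^{C|\theta|^2}\sqrt{N_n}/M_n\le Ce^{C|\theta|^2}n^{-b/2}.
\]
H\"older's inequality then bounds the bias: for some $\tau>0$ and all $\theta\in\Theta_n$,
\begin{equation}\label{bias}
|h_n(\theta)-\nabla_nV(\theta)|\le\sup_{|\psi|=1}\mu\big(v(\theta)|\Lambda_\theta(\psi)|\1_{\{|\nabla_nv(\theta)|>M_n\}}\big)\le Ce^{C|\theta|^2}n^{-\tau}.
\end{equation}

{\sc Step 2} (slow growth). Lemma~\ref{clip} with $z=0$ gives $\ps{h_n(\theta),\theta}\ge-V(0)$. Let $D_n=(1+\lambda_{n+1}|\theta_n|^2)^{1/2}$. Expand $|\theta_n|^2$, and use $\lambda_{n+1}\le\lambda_n\le1$ and $D_n\le D_{n-1}+(D_n^2-D_{n-1}^2)/(2D_{n-1})$. We obtain
\[
D_n\le D_{n-1}-\gamma_n\lambda_n\frac{D_{n-1}^2-1-2V(0)}{2D_{n-1}}-\gamma_n(1-\gamma_n\lambda_n)\frac{\lambda_n\ps{\zeta_n,\theta_{n-1}}}{D_{n-1}}+\frac{\gamma_n^2M_n^2}2 .
\]
The last two terms form a.s.\ convergent series, because $\lambda_n|\theta_{n-1}|\le D_{n-1}$. Also $\sum\gamma_n\lambda_n=+\infty$. Lemma~\ref{drift} of the Appendix gives $\limsup D_n^2\le2+2V(0)$. Thus, a.s., $|\theta_n|^2=O(\sqrt{\log n})$ and $e^{C|\theta_n|^2}=n^{o(1)}$.

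{\sc Step 3} (descent). Let $\Phi_n=V+\frac{\lambda_n}2|\cdot|^2$ and $G_n=\nabla_n\Phi_n(\theta_{n-1})$. By Steps 1 and 2, $|G_n|\le n^{o(1)}$, and Taylor's formula together with \eqref{bias} gives
\[
\Phi_n(\theta_n)\le\Phi_n(\theta_{n-1})-\gamma_n|G_n|^2+\gamma_nn^{-\tau+o(1)}-\gamma_n\ps{G_n,\zeta_n}+n^{o(1)}\gamma_n^2M_n^2 .
\]
The last two terms again form a.s.\ convergent series: $\sum n^{o(1)}\gamma_n^2M_n^2<+\infty$, and a series of this form dominates the bracket of the martingale. By strong convexity, $|G_n|^2\ge2\lambda_n(\Phi_n(\theta_{n-1})-\min_{\Theta_n}\Phi_n)$. By continuity of $V$, $\min_{\Theta_n}\Phi_n\to V_*$. Since $\Phi_{n+1}\le\Phi_n$, the nonnegative sequence $D'_n=\Phi_{n+1}(\theta_n)-V_*$ satisfies
\[
D'_n\le D'_{n-1}-2\gamma_n\lambda_n\big(D'_{n-1}-o(1)\big)+\xi_n,
\]
where $\sum\xi_n$ converges. Lemma~\ref{drift}, applied for every $\delta>0$, gives $D'_n\to0$.
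\end{proof}

With a rich enough family of drifts, one reaches the least variance that any change of measure can give. For dyadic $s<T$, let $(\mathcal A_s)$ be increasing countable algebras, with $\mathcal A_s$ generating $\sigma(W_r,r\le s)$. Let $(\beta_i)$ enumerate the processes $\1_{(s,t]}\1_B\,\mathbf e$, where $s<t$ are dyadic points of $[0,T]$, $B\in\mathcal A_s$, and $\mathbf e$ is a canonical vector of $\R^q$.

\begin{Cor}\label{zero}
Let $\Theta=l^2(\mathbb N)$ and $u^\theta=\sum_{i\ge1}2^{-i}\theta^{(i)}\beta_i$, where the $\theta^{(i)}$ are the coordinates of $\theta$. If $F\in L^{2+\eta}$, the procedure of Theorem~\ref{degenerate} satisfies $V(\theta_n)\to\mu(|F|)^2$ a.s. In particular, the variance tends to $0$ when $F\ge0$.
\end{Cor}

\begin{proof}
Assumption \eqref{H3} holds, and $V\ge\mu(|F|)^2$ by the Cauchy--Schwarz inequality. Conversely, let $G=\delta+|F|\wedge j$. For small $\delta$ and large $j$, $\mu(F^2/G)\mu(G)$ is arbitrarily close to $\mu(|F|)^2$. By martingale representation, $G/\mu(G)$ is the Girsanov density of a predictable drift $u$. Stop $u$ when $\int_0^t|u_s|^2ds$ reaches a large level. The stopped density is at least $\delta/\mu(G)$, so by dominated convergence this changes the second moment arbitrarily little.

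The second moment is continuous along sequences of drifts which converge in $L^2(dt\otimes\mu)$ and whose norms $\|u\|$ are uniformly bounded. Indeed, the first bound of \eqref{moments} and $F\in L^{2+\eta}$ give uniform integrability. We may therefore truncate $u$ to a bounded process, and then replace it by its conditional expectations, under $dt\otimes\mu$, on finite partitions into sets $(s,t]\times B$. These sets generate the predictable $\sigma$-field, and the resulting drifts are of the form $u^\theta$.
\end{proof}

\section{The adaptive Monte Carlo estimator}\label{sec:mc}

We return to the computation of $m$. Let $Q_k>0$ be a random probability density with respect to $\mu$, measurable with respect to $\F_{k-1}$. Let $Y_k$ be $\F_k$-measurable, with conditional distribution $Q_k\mu$ given $\F_{k-1}$. We set
\[
S_n=\frac1n\sum_{k=1}^n\frac{F(Y_k)}{Q_k(Y_k)} .
\]
Below, $Q_k$ is built from the iterate of index $\lfloor\sqrt k\rfloor$ of a learning procedure, so the learning stage costs only $O(\sqrt n)$ additional evaluations of $F$.

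\subsection{A central limit theorem}

The following is a variant of the martingale arguments of~\cite{ARO,LL,PD}.

\begin{Pro}\label{clt}
Suppose that, a.s., $w_k:=F^2/Q_k$ converges in $L^1$ to a deterministic function $w$. Then $S_n\to m$ a.s., and $\sqrt n(S_n-m)$ converges in law to $\mathcal N(0,\mu(w)-m^2)$.
\end{Pro}

\begin{proof}
Let $\zeta_k=(F(Y_k)/Q_k(Y_k)-m)\1_{\{\mu(w_k)\le\mu(w)+1\}}$. The indicator is predictable and a.s.\ equals $1$ for large $k$, so it suffices to study $\sum\zeta_k$. The $\zeta_k$ are martingale increments, bounded in quadratic mean, which gives the strong law. Their conditional variances tend to $\mu(w)-m^2$. For $\eps>0$ and large $k$,
\[
\E\big[\zeta_k^2\1_{\{|\zeta_k|>\eps\sqrt k\}}\bigm|\F_{k-1}\big]\le4\,\mu\big(w_k\1_{\{w_k>\eps\sqrt k|F|/2\}}\big).
\]
The right-hand side tends to $0$ a.s., because $(w_k)$ is uniformly integrable and vanishes on $\{F=0\}$. Convergence of the averaged conditional variances and the conditional Lindeberg condition are the hypotheses of the martingale central limit theorem \cite[Corollary~3.1]{HH}.
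\end{proof}

By \eqref{mid}, the choice $Q_k=L_{\theta_{\lfloor\sqrt k\rfloor}}$ therefore has the optimal asymptotic variance $V_*-m^2$ whenever $V(\theta_n)\to V_*$ a.s. This is the case in Theorem~\ref{degenerate}. It is also the case in Theorems~\ref{finite} and~\ref{hilbert} if $V$ is continuous at its minimizers, for instance in the Gaussian case with $F\in L^{2+\eta}$. In the setting of Corollary~\ref{zero} with $F\ge0$, we get $\sqrt n(S_n-m)\to0$ in probability.

\subsection{Optimal variance for every square integrable payoff}

If $F$ is only in $L^2$, then $V(\theta_n)$ may be infinite. Defensive mixtures~\cite{HES,OZ} protect against this, but a fixed defensive weight may increase the variance. We learn the weights instead, using the fact that the variance is convex in them~\cite{HO}. The proof rests on a dichotomy: either the optimal weights are nonzero and provide the protection, or they vanish, and this forces $V$ to be continuous at its minimizers. We need
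\begin{equation}\tag{$\mathcal H_5$}\label{H5}
\forall\,\theta\in\Theta,\ \exists\,C_\theta<+\infty,\ \forall\,|\psi|\le1,\qquad L_\theta^2\le C_\theta\,L_{\theta+\psi}L_{\theta-\psi}\quad\text{a.e.}
\end{equation}
This holds in the three settings of~\cite{LP}: by \eqref{LPineq} for translations, by continuity of $\chi$ for the Esscher transform, and by \eqref{expand}, with $C_\theta=e^{\kappa^2}$, for diffusions.

Let $(\vartheta_j)_{j\ge1}$ be dense in $\Theta$ and let $\rho_j=\frac12(1+L_{\vartheta_j})$. Consider the cube
\[
\mathcal C=\big\{\alpha\in l^2(\mathbb N):\ 0\le\alpha^{(j)}\le2^{-j-1},\ j\ge1\big\}.
\]
It is compact, and the $l^1$ and $l^2$ topologies agree on it. For $\alpha\in\mathcal C$, define
\begin{equation}\label{Qlow}
Q_{\theta,\alpha}=(1-|\alpha|_1)L_\theta+\sum_j\alpha^{(j)}\rho_j,\qquad\text{so that}\qquad Q_{\theta,\alpha}\ge\tfrac12\max(L_\theta,|\alpha|_1).
\end{equation}
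Let $(J_n)$ be a nondecreasing sequence of integers with $J_n\to\infty$ and $J_n=o(M_n)$. Alongside $\theta_n$, and with the same sample $X_n$ (that is, $W_n$ for diffusions), we run
\[
\alpha_n=\Pi_{\mathcal C}\big(\alpha_{n-1}-\gamma_n[g_n(\theta_{n-1},\alpha_{n-1})(X_n)]_{M_n}\big),\qquad g_n(\theta,\alpha)=\frac{F^2}{Q_{\theta,\alpha}^2}\,(L_\theta-\rho_j)_{j\le J_n},
\]
from $\alpha_0=0$. Here $g_n$ is the gradient of $F^2/Q_{\theta,\alpha}$ in the first $J_n$ weights, and the projection acts coordinatewise. Each $Q_{\theta_n,\alpha_n}$ is a finite mixture of members of the original family.

\begin{Thm}\label{mixture}
In the setting of Theorem~\ref{finite}$(a)$ or of Theorem~\ref{hilbert}, assume \eqref{H5} and $F\in L^2$. Take $Q_k=Q_{\theta_j,\alpha_j}$ with $j=\lfloor\sqrt k\rfloor$. Then $S_n\to m$ a.s., and
\[
\sqrt n\,(S_n-m)\xrightarrow{\ \mathcal L\ }\mathcal N(0,\sigma^2)\qquad\text{with}\qquad\sigma^2\le\inf_\Theta V-m^2 .
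\]
\end{Thm}

\begin{proof}
Let $A=\Argmin V$, which is compact. For $\theta^*\in A$, the function $U(\alpha)=\mu(F^2/Q_{\theta^*,\alpha})$ does not depend on $\theta^*$, by \eqref{mid}. It is convex, and it is continuous on $\mathcal C$ because its integrand is at most $2v_*$. So $B=\Argmin_{\mathcal C}U$ is nonempty, compact and convex, and $\min U\le U(0)=V_*$. By strict convexity of $t\mapsto1/t$, the function $w=F^2/Q_{\theta^*,\alpha}$ is the same for all $\alpha\in B$. Note also that $(\theta,\alpha)\mapsto Q_{\theta,\alpha}$ is continuous for convergence in $\mu$-measure.

{\sc Step 1}: \emph{if $\theta^k\to\theta^*\in A$ and $\alpha^k\to\alpha\in B$, then $F^2/Q_{\theta^k,\alpha^k}\to w$ in $L^1$.}

Only uniform integrability has to be checked. If $\alpha\ne0$, then \eqref{Qlow} gives the bound $CF^2$ for large $k$. If $\alpha=0$, the right derivative of $U$ at $0$ in the $j$-th coordinate is nonnegative. By monotone convergence of the difference quotients, this means that $\mu(F^2\rho_j/L_{\theta^*}^2)\le V_*$. Hence
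\[
\mu\big(F^2L_\vartheta/L_{\theta^*}^2\big)\le2V_*
\]
for $\vartheta=\vartheta_j$, and then for every $\vartheta\in\Theta$ by Fatou's lemma. By \eqref{H5}, for $|\psi|\le1$,
\[
V(\theta^*-\psi)\le C_{\theta^*}\,\mu\big(F^2L_{\theta^*+\psi}/L_{\theta^*}^2\big)\le2C_{\theta^*}V_* .
\]
The convex function $V$ is thus bounded near $\theta^*$, hence continuous at $\theta^*$. So $(\theta^k)$ is minimizing and $v(\theta^k)$ converges in $L^1$. Since $F^2/Q_{\theta^k,\alpha^k}\le2v(\theta^k)$, the claim follows.

{\sc Step 2}: \emph{$\dist(\alpha_n,B)\to0$ a.s.}

We check the assumption of Theorem~\ref{RM} on the event $\{\dist(\theta_n,A)\to0\}$. At step $n$, write $\theta=\theta_{n-1}$, $\alpha=\alpha_{n-1}$ and $t=\min(1,M_n/|g_n(\theta,\alpha)|)$. Let $\alpha'$ be obtained from $\Pi_B\alpha$ by setting to zero the coordinates beyond $J_n$. By convexity in the weights,
\begin{equation}\label{weights}
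\Delta_n=\mu\big(t\,\ps{g_n(\theta,\alpha),\alpha-\alpha'}\big)\ge\mu\big(tF^2/Q_{\theta,\alpha}\big)-\mu\big(F^2/Q_{\theta,\alpha'}\big).
\end{equation}
Consider a subsequence along which $\dist(\alpha,B)$ is bounded away from $0$. By compactness we may assume that $\theta\to\theta^*\in A$, that $\alpha\to\alpha_\infty\notin B$, and that $\alpha'$ converges to a point of $B$. We have
\[
|g_n(\theta,\alpha)|\le4J_n\cdot\frac{F^2}{L_\theta^2}\cdot\frac1{J_n}\sum_{j\le J_n}(L_\theta+\rho_j).
\]
The middle factor converges in measure, and the last one has integral $2$. Since $J_n=o(M_n)$, it follows that $t\to1$ in measure. Fatou's lemma and Step~1, applied to \eqref{weights}, give $\liminf\Delta_n\ge U(\alpha_\infty)-\min U>0$.

By Steps 1 and 2 and compactness, a.s.\ $F^2/Q_{\theta_n,\alpha_n}\to w$ in $L^1$. Proposition~\ref{clt} concludes, with $\sigma^2=\min U-m^2$.
\end{proof}

\subsection{Sampling from the optimal distribution is not enough}

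Let $\mu=\mathcal N(0,1)$ and $L_\theta\mu=\mathcal N(\theta,1)$. We now call \emph{procedure} any rule in which the evaluation point $Y_k$ is a measurable function of a random seed and of $F(Y_1),\dots,F(Y_{k-1})$, and the estimator $S_n$ is a measurable function of the seed and of $F(Y_1),\dots,F(Y_n)$. We require each $Y_k$ to have a density. We write $\P_F$ for the distribution of the run with payoff $F$.

\begin{Thm}\label{impossible}
Consider a procedure such that, for every bounded and compactly supported $F$ with $\mu(F\ne0)>0$, and every bounded interval $I$,
\begin{equation}\label{follow}
\frac1n\sum_{k=1}^n\P_F(Y_k\in I)\longrightarrow\mu(L_{\theta^*}\1_I),
\end{equation}
where $\theta^*$ is the variance minimizer for $F$. Then there exists $F\in L^2$ for which $\sqrt n\,(S_n-\mu(F))$ is not tight.
\end{Thm}

\begin{proof}
We use Baire's theorem. Endow $L^2$ with the distance $d(F,G)=\|F-G\|_2+\mu(F\ne G)$. It is complete, since a Cauchy sequence has a subsequence which is a.e.\ eventually constant. Runs for $F$ and $G$ with the same seed coincide until a point falls in $\{F\ne G\}$. As each $Y_k$ has a density under $\P_F$, the probability that this happens before time $n$ tends to $0$ as $G\to F$. Therefore the sets
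\[
\mathcal T_R=\Big\{F:\ \forall n,\ \P_F\big(\sqrt n\,|S_n-\mu(F)|>R\big)\le\tfrac14\Big\},\qquad R\in\mathbb N,
\]
are closed. If tightness held for every $F$, they would cover $L^2$, and some $\mathcal T_R$ would contain an open ball, with center $F_0$ and radius $2\eps$.

By density, we may take $F_0$ bounded and compactly supported. After a modification on a set of small measure, we may also assume that $V'(0)=-\int xF_0^2\,d\mu\ne0$. Then $\theta^*\ne0$, so $L_{\theta^*}$ tends to $0$ at one end of the line. Choose $K$ with $\eps\sqrt K>2R$, and then a bounded interval $I$ of positive length, disjoint from the support of $F_0$, such that $\mu(L_{\theta^*}\1_I)\le\mu(I)/(4K)$.

For large $n$, $I$ contains $\lfloor n\mu(I)/K\rfloor$ disjoint intervals of $\mu$-measure $K/n$. By \eqref{follow}, one of them, say $J$, satisfies
\[
\sum_{k\le n}\P_{F_0}(Y_k\in J)\le\tfrac14+o(1)<\tfrac12 .
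\]
Let $F_1=F_0+\eps\sqrt{n/K}\,\1_J$. Then $d(F_0,F_1)=\eps+K/n<2\eps$ for large $n$, so $F_1\in\mathcal T_R$. With probability greater than $1-\frac12-\frac14-\frac14=0$, the two runs give the same $S_n$, and this value is within $R/\sqrt n$ of both $\mu(F_0)$ and $\mu(F_1)$. This contradicts $\sqrt n\,(\mu(F_1)-\mu(F_0))=\eps\sqrt K>2R$.
\end{proof}

Thus the weights in Theorem~\ref{mixture} cannot be replaced by weights that always tend to zero. The theorem also shows that no learning procedure of the above type achieves $V(\theta_n)\to V_*$ a.s.\ for every $F\in L^2$. Otherwise, sampling from $L_{\theta_{\lfloor\sqrt k\rfloor}}\mu$ would satisfy both \eqref{follow} and the conclusion of Proposition~\ref{clt}. In particular, Theorem~\ref{degenerate} has no analogue for $\eta=0$, even with a one-dimensional parameter.

\section{Additional remarks}\label{sec:rem}

\noindent$\bullet$ The proof of Theorem~\ref{finite}$(a)$ only uses that $v(\cdot,x)$ is finite, convex and nonnegative. It therefore applies to any such integrand on $\R^q$ whose expectation is finite somewhere and has a nonempty bounded set of minimizers.

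\smallskip\noindent$\bullet$ We prove no rate of convergence for $\theta_n$, and we report no numerical experiments. For a general Borel driver, the speed $j(n)$ in Lemma~\ref{admissible} does not depend on $F$, but it is not explicit.

\smallskip\noindent$\bullet$ Two questions are not settled here. The first is whether $\theta_n$ converges to a single point under the assumptions of Theorem~\ref{finite}$(a)$ alone when the minimizer is not unique; by \eqref{mid}, this has no effect on the variance. The second is whether Theorem~\ref{mixture} extends to an infinite-dimensional $\Theta$ when \eqref{H4} fails and $F$ has no moment beyond the second.

\section{Appendix: proof of Theorem~\ref{RM}}

\begin{Lem}\label{drift}
Let $D_n\ge0$ and $a_n>0$ satisfy $D_n\le D_{n-1}-a_nb_n+\xi_n$ for large $n$, where $\sum a_n=+\infty$, the series $\sum\xi_n$ converges, and $\liminf a_nb_n\ge0$. Suppose that there are $\delta,c>0$ such that $b_n\ge c/D_{n-1}$ for all large $n$ with $D_{n-1}>\delta$. Then $\limsup D_n\le\delta$.
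\end{Lem}

\begin{proof}
Suppose that $D_n>\delta$ for all large $n$. Then $b_n>0$ for large $n$, so $(D_n)$ is bounded. Hence $\liminf b_n>0$ and $D_n\to-\infty$, which is absurd. So $D_n\le\delta$ infinitely often. Given a large $n$ with $D_n>\delta$, let $k\le n$ be the last index such that $D_{k-1}\le\delta$. Then $b_j\ge0$ for $k<j\le n$, so
\[
D_n\le\delta-a_kb_k+\sum_{j=k}^n\xi_j .
\]
Since $k\to\infty$ with $n$, the right-hand side is at most $\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RM}]
Let $D_n=(1+\dist(y_n,A)^2)^{1/2}$ and $z=\Pi_Ay_{n-1}$. As $z\in\mathcal C$ and $\Pi_{\mathcal C}$ is nonexpansive,
\[
D_n^2\le1+|y_{n-1}-\gamma_nH_n-z|^2\le D_{n-1}^2-2\gamma_n\ps{H_n,y_{n-1}-z}+\gamma_n^2M_n^2 .
\]
By concavity of the square root,
\begin{equation}\label{lyap}
D_n\le D_{n-1}-\gamma_n\frac{\Delta_n}{D_{n-1}}+\xi_n,\qquad\xi_n=\frac{\gamma_n^2M_n^2}2-\gamma_n\frac{\ps{H_n-\E[H_n\mid\F_{n-1}],\,y_{n-1}-z}}{D_{n-1}} .
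\end{equation}
The second term of $\xi_n$ is a martingale increment bounded by $2\gamma_nM_n$. So $\sum\xi_n$ converges a.s., by \eqref{step}. Moreover $\gamma_n|\Delta_n|/D_{n-1}\le\gamma_nM_n\to0$. For every $\delta>1$, the assumption provides $c>0$ such that $\Delta_n\ge c$ for all large $n$ with $D_{n-1}>\delta$. Lemma~\ref{drift} gives $\limsup D_n\le\delta$, and therefore $D_n\to1$ a.s.
\end{proof}

\end{document}
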